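\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary} \newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem} \newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Env}{\mathcal{E}}

\begin{document}

\begin{center} {\large Clumpy shuffles, Thorp shuffles, cuts, and the
Poisson-Dirichlet law} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract} The cycle structure of a Gilbert-Shannon-Reeds shuffle,
with or without a random cut, is known from exact formulas. No such
formulas are available for models in which successive drops are
dependent. It is proved that the law of the long cycles is nevertheless
universal. After one or more Markov riffle shuffles (clumpy, neat or
biased) or Thorp shuffles, with arbitrary cuts, the normalized cycle
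lengths converge to the Poisson-Dirichlet law of a uniform permutation.
This follows from a general criterion for permutations which have only
local randomness. The short cycles are not universal. Their limit law
after a symmetric Markov shuffle and a random cut is found explicitly.
\end{abstract}

\section{Introduction}

The Gilbert-Shannon-Reeds model of riffle shuffling can be encoded by a
word. Write down $n$ independent uniform letters from $\{1,\cdots,k\}$,
cut the deck into $k$ packets whose sizes are the letter counts, and let
the $p$th letter name the packet which supplies the $p$th card. For
$k=2$, Bayer and Diaconis \cite{BD} showed that $\frac32\log_2 n$ such
shuffles are needed to mix the deck. Diaconis, McGrath and Pitman
\cite{DMP} discovered that the long cycles behave like those of a uniform
permutation after a single shuffle. They deduced this from an exact
formula, which for a prime power $k$ matches the cycle type with the
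factorization type of a random monic polynomial over $F_k$. Fulman
\cite{F} used the Whitehouse module to show that adding a random cut
corresponds to requiring a non-zero constant term.

These formulas come from the bijection of Gessel and Reutenauer \cite{GR}
and from related representation theory, and they need the letters to be
independent. Real shufflers do not drop cards independently. Some release
them in clumps, while practiced dealers nearly alternate hands. The usual
model for this lets the word be a Markov chain \cite{D,JM}. Another is the
shuffle of Thorp \cite{T}. There has been much work on their mixing times,
including \cite{JM,O}, and \cite{SSW} singles out non-uniform interleaving
as the main remaining difficulty in that subject. Much less is known about
their cycles. Lalley \cite{La} treated cycles of bounded length for
shuffles built from expanding maps. For long cycles, the only result we
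know beyond the solvable models is that of Arratia, Canfield and Hales
\cite{ACH} on random feedback shift registers. In the language of cards,
it covers one Thorp shuffle of $2^d$ cards.

This paper shows that the phenomenon found in \cite{DMP} does not depend
on solvability. For every Markov model with positive transition
probabilities, and for the Thorp shuffle of any even number of cards, one
shuffle gives the long cycles their Poisson-Dirichlet law. The same holds
after any number of shuffles up to $n^{o(1)}$, with cuts placed anywhere.
Section \ref{models} defines the models and states the results.

Section \ref{switches} proves a general theorem in which no cards appear.
It concerns a fixed permutation composed with independent permutations of
small blocks. Exchanging two neighboring strands splits one cycle or
merges two. The use of such exchanges is borrowed from \cite{ACH}, and the
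link between splitting, merging and the Poisson-Dirichlet law is familiar
from \cite{DMZZ,S}. The difficulty is to show that two neighboring strands
are placed in the cycles as if they were independent. We do this with a
second moment estimate for paths which change strands twice. It only
requires following a cycle for fewer than $\sqrt n$ steps, and this is
what makes dependent interleavings tractable.

Section \ref{cuts} verifies the hypotheses of the general theorem for
shuffles and cuts. Section \ref{short} finds the law of the short cycles,
extending the negative binomial limit of \cite{F}. Our results are limit
theorems for the two ends of the cycle type. They do not describe cycles
of intermediate length, and they say nothing about mixing times.

Some terminology will be used throughout. The law $PD(1)$ is the limit law
of the decreasing sequence of cycle lengths of a uniform element of $S_n$,
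divided by $n$. The letters $c,C$ denote positive constants which depend
only on the model and may change from line to line. The symbol $\mu$ is
the Moebius function. We use the following form of Kingman's
correspondence (\cite{K}; see also Chapter 2 of \cite{P}). Given a random
permutation of a finite set, sample $r$ independent uniform points and
partition $\{1,\cdots,r\}$ according to which of them share a cycle. If for
each $r$ this partition converges in law to the cycle partition of a
uniform element of $S_r$, then the normalized cycle lengths converge in law
to $PD(1)$.

\section{Riffle shuffles with memory} \label{models}

Fix $k\geq2$. A word $w\in\{1,\cdots,k\}^n$ defines the riffle shuffle in
which the card arriving at position $p$ comes from position
\[ s_w(p)=\#\{q: w_q<w_p\}+\#\{q\leq p: w_q=w_p\}. \]
A {\it cut} is a rotation of the positions mod $n$, possibly trivial. We
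consider two laws for $w$.

\begin{enumerate}
\item In a {\it Markov shuffle}, $w$ is a stationary Markov chain whose
transition matrix $Q$ is fixed and has positive entries. Its stationary law
is denoted $\nu$. The shuffle is {\it symmetric with parameter} $a\in(0,1)$
if $Q(b,b)=a$ and $Q(b,b')=(1-a)/(k-1)$ for $b\neq b'$. Then $a=1/k$ is the
Gilbert-Shannon-Reeds model, $a>1/k$ gives clumpy shuffles, and $a<1/k$
gives dealer shuffles.

\item In a {\it Thorp shuffle}, $k=2$, $n$ is even, and the pairs
$w_{2i-1}w_{2i}$ are independent and uniform on $\{12,21\}$.
\end{enumerate}

The main result is the following.

\begin{theorem} \label{main} Fix a Markov shuffle or the Thorp shuffle, and
let $1\leq t\leq n^{o(1)}$. Perform $t$ independent shuffles, each followed
by a cut. The cuts may be deterministic, or random and independent of the
shuffles. Let $L_1\geq L_2\geq\cdots$ be the cycle lengths of the resulting
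permutation. Then as $n\rightarrow\infty$,
\[ (L_1/n,\ L_2/n,\ \cdots)\ \rightarrow\ PD(1) \quad\mbox{in law.} \]
The same is true conditionally on any event which has probability bounded
away from zero and is determined by the numbers of cycles of each length up
to $n^{2/5}$. \end{theorem}

For example, after one such shuffle the expected length of the longest
cycle is asymptotic to $0.6243\ldots n$, the value found for uniform
permutations in \cite{SL}. The short cycles, on the other hand, remember
how the cards were dropped.

\begin{theorem} \label{small} Perform one symmetric Markov shuffle with
parameter $a$, followed by a uniformly random cut. As
$n\rightarrow\infty$, the numbers of cycles of lengths $1,2,\cdots$
converge jointly to independent random variables. The $j$th of these is a
sum of $\frac1j\sum_{d|j}\mu(d)(k^{j/d}-1)$ independent copies of a
variable $G_j\in\{0,1,2,\cdots\}$ with
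\[ \Pr(G_j\geq m)=\frac{1-a^j}{k^j-1}\,a^{j(m-1)}\qquad(m\geq1). \]
\end{theorem}

When $a=1/k$ the $G_j$ are geometric, and one recovers the limit in
Corollary 3 of \cite{F}. When $k=2$, the chance of having no fixed point
tends to $a$.

\section{Switches} \label{switches}

This section gives a general criterion for Poisson-Dirichlet convergence.

Let $X$ be a set of $N$ points divided into blocks, and let $B(x)$ be the
block containing $x$. Let $S$ be a random permutation which preserves each
block and whose restrictions to the blocks are independent. Let $\pi$ be a
fixed permutation of $X$, and put $\tau=\pi S$, with $S$ applied first. The
matrix $P(x,y)=\Pr(\tau x=y)$ is doubly stochastic. Let $X_0,X_1,\cdots$ be
the Markov chain with this matrix and a uniform start.

Fix an involution $x\mapsto x'$ which preserves the blocks. To {\it switch}
at $x$ is to replace $S$ by $S\circ(x\ x')$. Put $\rho(x)=0$ if $x'=x$, and
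otherwise put
\[ \rho(x)=\min\left(1,\frac{\Pr(S=s\circ(x\ x'))}{\Pr(S=s)}\right)
\quad\mbox{at } s=S. \]
Then $\rho(x)=\rho(x')$, and this number depends only on the restriction of
$S$ to $B(x)$. The point of the definition is that {\it the law of $S$
weighted by $\rho(x)$ is invariant under switching at $x$}. Set
\[ \bar\rho=\frac1N\sum_x\E\rho(x),\qquad L=\lfloor N^{0.45}\rfloor,\qquad
M=\lfloor N^{0.2}\rfloor. \]

\begin{theorem} \label{general} Consider a sequence of such models with
$N\rightarrow\infty$. Suppose that for some $T=N^{o(1)}$ the blocks have at
most $T$ points and the following hold.
\begin{enumerate}
\item[(H1)] $\sum_{j=T}^{2T-1}P^j(x,y)=(1+o(1))T/N$, uniformly in $x,y$.
\item[(H2)] $\Pr(X_j\in B(X_0))\leq N^{-1+o(1)}$, uniformly in $j\geq1$.
\item[(H3)] Call a pair $x\neq y$ in a common block {\rm entangled} if
$\tau^ix$ and $\tau^jy$ share a block for some $0\leq i,j\leq L$ with
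$\max(i,j)>T$. The expected number of entangled pairs is at most $N^{1-c}$.
\item[(H4)] $\bar\rho\geq c$.
\end{enumerate}
Then the normalized cycle lengths of $\tau$ converge in law to $PD(1)$. The
same is true conditionally on any event which has probability bounded away
from zero and is determined by the numbers of cycles of each length up to
$L$. \end{theorem}

Assume these hypotheses for the rest of the section. Multiplying (H1) by
powers of $P$ shows that it holds for any $T$ consecutive exponents which
are all at least $T$. In particular
\begin{equation} \label{upper} P^j(x,y)\leq 2T/N\qquad(j\geq T).
\end{equation}

To {\it expose} a block is to look at the restriction of $S$ to it. One
finds $\tau x$ by exposing $B(x)$. One finds $\tau^{-1}x$ by exposing
$B(\pi^{-1}x)=B(\tau^{-1}x)$. We call the sequence $x,\tau x,\tau^2x,\cdots$
the {\it trail} of $x$.

\begin{lemma} \label{expose} Suppose that some blocks have been exposed one
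at a time, and that points $a,b$ have been chosen, each choice depending
only on what was seen before.
\begin{enumerate}
\item The trail of $a$ can be coupled with the chain $P$ started at $a$, up
to and including its first entry into a block which it has already visited
or which was already exposed.
\item Say that there is a {\rm fresh passage} of length $m$ from $a$ to $b$
if $\tau^ma=b$ and the points $a,\tau a,\cdots,\tau^{m-1}a$ lie in distinct
unexposed blocks. The conditional probability of this is at most
$P^m(a,b)$.
\end{enumerate} \end{lemma}

\begin{proof} The unexposed blocks are still independent and have their
original laws. So a given path $a=a_0,\cdots,a_m$ whose first $m$ points lie
in distinct unexposed blocks is followed with probability
$\prod P(a_i,a_{i+1})$. Both assertions follow. \end{proof}

Write $\Gamma(x)=(\tau^ix)_{|i|\leq L}$. Call $x$ {\it simple} if these
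$2L+1$ points lie in distinct blocks. Call $x$ {\it regular} if $x$ and $x'$
are simple and if, for $|i|,|j|\leq L$, the points $\tau^ix$ and $\tau^jx'$
share a block only when $|i|,|j|\leq T$.

\begin{lemma} \label{regular} A uniform point is simple with probability
$1-o(1)$. Moreover $\E\sum_x\rho(x)1[x\mbox{ is not regular}]=o(N)$.
\end{lemma}

\begin{proof} If $x$ is uniform and independent of $\tau$, so is
$\tau^{-L}x$. By Lemma \ref{expose} and (H2), the chance that $x$ is not
simple is at most $(2L+1)^2N^{-1+o(1)}=o(1)$.

We may therefore assume that $x\neq x'$ are both simple. Suppose that
$\tau^ix$ and $\tau^jx'$ share a block, with $(i,j)\neq(0,0)$. By simplicity
neither index is zero. If $i$ and $j$ have opposite signs, then switching at
$x$ makes $x$ or $x'$ non-simple. By invariance under switching, the points
$x$ for which this happens have expected total weight $o(N)$, and we discard
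them. If $i,j>0$ and $\max(i,j)>T$, then $x,x'$ are entangled, and (H3)
applies.

It remains to count the points $x$ for which $y=\tau^{-i}x$ and
$z=\tau^{-j}x'$ share a block, where $1\leq i,j\leq L$ and $\max(i,j)>T$.
Choose such $(i,j)$ with $i+j$ minimal. Simplicity gives $y\neq z$, so $y,z$
are entangled. Suppose that $x_1$ and $x_2$ lead to the same $(y,z)$, with
indices $(i_1,j_1)$ and $(i_2,j_2)$ where $i_1<i_2$. Then
$x_1=\tau^{i_1-i_2}x_2$ and $x_1'=\tau^{j_1-j_2}x_2'$ share a block. Since
$x_2$ was not discarded, $j_1<j_2$. Minimality for $x_2$ then gives
$i_2-i_1\leq T$. So each entangled pair arises from at most $T+1$ points,
and (H3) finishes the proof. \end{proof}

Give $X$ its uniform probability measure, and define operators on real
functions by $Uf(x)=f(\tau x)$ and $Jf(x)=\rho(x)f(x')$. Both are
contractions of $L^2$, and $J$ is self-adjoint with $J1=\rho$. Put
\[ A=\frac1L\sum_{i=0}^{L-1}U^i,\qquad D=\frac1M\sum_{u=0}^{M-1}U^u,\qquad
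F=\sum_{u=1}^{M-1}f_uU^u,\quad f_u=\frac{2(M-u)}{M^2}. \]
Note that $A^*A=\sum_{|j|<L}g_jU^j$ with $g_j=(L-|j|)/L^2$, and that
\begin{equation} \label{fejer} \|Dh\|^2=\|h\|^2/M+\langle h,Fh\rangle.
\end{equation}

\begin{lemma} \label{lln} If $V$ is any of $A,A^*A,D,F,F^*$, then
$\E\|V\rho-\bar\rho\|^2\rightarrow0$. \end{lemma}

\begin{proof} Let $\hat\rho(x)=\E\rho(x)$ and let $x$ be uniform. Expose
$B(x)$ and follow the trail, which repeats no block in $L$ steps with
probability $1-o(1)$. Lemma \ref{expose} gives, uniformly in $1\leq j\leq L$,
\[ \E\langle\rho,U^j\rho\rangle
=\E\left[\rho(x)\,(P^{j-1}\hat\rho)(\tau x)\right]+o(1). \]
By (H1), the average of this over $T$ consecutive values of $j>T$ is
$\bar\rho^2+o(1)$. Hence $\E\|V_0\rho-\bar\rho\|^2\rightarrow0$, where $V_0$
is the average of $U^j$ over $0\leq j<N^{0.1}$. Each listed $V$ satisfies
$\|VV_0-V\|\rightarrow0$ and $V1=1+o(1)$. \end{proof}

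The next proposition is the main step. Let $K(x,y)$ be the matrix of the
operator $K=AJFJA^*$. It describes a walker who follows a trail, changes
strands, follows the new trail for a short time, and changes strands again.

\begin{prop} \label{kernel}
$\displaystyle\E\,\frac1N\sum_{x,y}\left|K(x,y)-\frac{\bar\rho^2}{N}\right|
\rightarrow0$. \end{prop}

\begin{proof} A {\it connection} is a pair $(p,u)$ with $p\in X$ and
$1\leq u<M$. Associate with it the points $z=\tau^up'$ and $q=z'$ and the
weight $f_u\rho(p)\rho(z)$. Then $K(x,y)$ is $L^{-2}$ times the total weight
of connections with $p=\tau^ix$ and $q=\tau^{i'}y$, summed over
$0\leq i,i'<L$. By Lemma \ref{lln}, $\E\sum K(x,y)=N(\bar\rho^2+o(1))$.

Call a connection {\it clean} if $p$ and $q$ are regular, $u>4T$, and
$\Gamma(p)$ and $\Gamma(q)$ have no block in common. Let $K_0\leq K$ be the
contribution of the clean connections.

\medskip\noindent{\it Most connections are clean.} For each $u$ the map
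$p\mapsto q$ is a bijection. So by Lemma \ref{regular}, connections with $p$
or $q$ irregular have expected total weight $o(N)$. Those with $u\leq4T$
have weight $O(NT/M)$.

Now fix $p$ and $u>4T$. Suppose that $p,q$ are regular and that $\tau^jq$ is
the $m$th point of $B(\tau^ip)$. For given $(i,j,m)$, expose $\Gamma(p)$, use
this relation to locate $q$, and expose $\Gamma(q)$. Then expose the blocks
of $\tau^hp'$ and $\tau^{-h}q'$ for $0\leq h\leq T$. By regularity of $p$ and
$q$, the points $\tau^hp'$ with $T<h<u-T$ lie in distinct unexposed blocks.
They give a fresh passage of length $u-2T-1\geq T$ between two known points.
By Lemma \ref{expose} and (\ref{upper}) this has probability at most $2T/N$.
There are at most $(2L+1)^2T$ triples $(i,j,m)$, so the total probability is
$o(1)$. Therefore
\begin{equation} \label{first} \E\sum_{x,y}(K-K_0)(x,y)=o(N),\qquad
\E\sum_{x,y}K_0(x,y)=N(\bar\rho^2+o(1)). \end{equation}

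\noindent{\it The second moment.} The sum $\sum K_0(x,y)^2$ runs over pairs
of clean connections $(p_1,u_1),(p_2,u_2)$ and integers $j,j'$ with
\[ p_2=\tau^jp_1,\qquad q_2=\tau^{j'}q_1,\qquad |j|,|j'|<L. \]
Each term is the product of the two weights and $g_jg_{j'}$. There are three
cases.

First suppose that $|j|,|j'|\leq4T$. The first connection and $(j,j')$
determine $p_2$ and $q_2$. They also determine $u_2$, since $p_2'$ is simple.
As $f_{u_2}\leq2/M$ and $g_j\leq1/L$, these terms contribute
$O(NT^2/(ML^2))=o(1)$.

Next suppose that $j>4T$. Fix $p_1,u_1,j',u_2$. Expose the path from $p_1'$
forward to $z_1$, the path from $q_1$ to $q_2=\tau^{j'}q_1$, and the path
from $z_2=q_2'$ backward to $p_2'=\tau^{-u_2}z_2$, endpoints included. This
reveals $p_2$ and both weights. Also expose the blocks of $\tau^hp_1$ and
$\tau^{-h}p_2$ for $0\leq h\leq T$. Put $a=\tau^{T+1}p_1$ and
$b=\tau^{-T}p_2$. None of this depends on $j$.

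If both connections are clean and $p_2=\tau^jp_1$, then the points
$\tau^hp_1$ with $T<h<j-T$ give a fresh passage from $a$ to $b$. Indeed,
simplicity of $p_1$ shows that their blocks are distinct and avoid the two
end pieces. They avoid the first exposed path because $p_1$ is regular, and
the third because $p_2$ is regular. They avoid the second because it lies in
$\Gamma(q_1)$. By Lemma \ref{expose} and (H1), the conditional expectation of
the sum over $j$ is at most
\[ \sum_{4T<j<L}g_jP^{j-2T-1}(a,b)\leq\frac{1/2+o(1)}{N}. \]
The range $j<-4T$ is handled in the same way, with the passage running from
$p_2$ to $p_1$. The remaining factors, summed over $p_1,u_1,j',u_2$, have
expectation
\[ N\,\E\langle1,\ JFJA^*AJF^*J1\rangle=N(\bar\rho^4+o(1)), \]
by repeated use of Lemma \ref{lln}. So the terms with $|j|>4T$ contribute at
most $\bar\rho^4+o(1)$.

Finally suppose that $|j|\leq4T<|j'|$. Exchange the roles of the two ends.
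That is, fix $q_1,u_1,j,u_2$, expose the route from $q_1$ through $p_1$ and
$p_2$ to $q_2$, and close it by a fresh passage along the trail of $q_1$.
Bounding each $\rho$ by $1$, the contribution is
$O(\sum_{|j|\leq4T}g_j)=o(1)$.

Thus $\E\sum K_0(x,y)^2\leq\bar\rho^4+o(1)$. Together with (\ref{first})
this gives $\E\sum(K_0(x,y)-\bar\rho^2/N)^2\rightarrow0$. The proposition
follows from the Cauchy-Schwarz inequality and (\ref{first}). \end{proof}

Call $Y\subset X$ a {\it cell} if it is a union of cycles of $\tau$, or a set
of consecutive points of one cycle.

\begin{cor} \label{cells} The maximum over all cells $Y,Z$ of
\[ \left|\langle1_Y,J1_Z\rangle-\bar\rho\,|Y||Z|/N^2\right| \]
has expectation tending to zero. \end{cor}

\begin{proof} Here $o(1)$ denotes a random quantity, not depending on the
cells, whose absolute value has expectation tending to zero. Let
$h=1_Z-|Z|/N$. The indicator of a cell changes value at most twice along the
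cycles. So $\|A^*h-h\|=o(1)$ and $\|D^*D1_Y-1_Y\|=o(1)$. As $h$ is bounded and
has mean zero, Proposition \ref{kernel} gives
\[ \langle Jh,FJh\rangle=\langle h,Kh\rangle+o(1)=o(1). \]
By (\ref{fejer}), $\|DJh\|=o(1)$. Hence
$\langle1_Y,Jh\rangle=\langle D1_Y,DJh\rangle+o(1)=o(1)$. Similarly, by Lemma
\ref{lln},
$\langle1_Y,J1\rangle=\langle D1_Y,D\rho\rangle+o(1)=\bar\rho|Y|/N+o(1)$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{general}:} Fix $r\geq2$. Distinct marks
$x_1,\cdots,x_r$ induce a permutation $g\in S_r$, where $x_{g(i)}$ is the first
mark after $x_i$ on its trail. We compare two ways of choosing the marks. In
the first they are uniform and independent of each other and of $\tau$. In
the second, $(S,x_1)$ is chosen with probability proportional to
$\Pr(S)\rho(x_1)$, we set $x_2=x_1'$, and the other marks are independent and
uniform. In both schemes the marks are distinct with probability $1-o(1)$.

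Given $\tau$, $x_3,\cdots,x_r$ and $\epsilon>0$, partition $X$ into
$O(r+1/\epsilon)$ cells of size at most $2\epsilon N$, as follows. A cycle
which contains one of these marks, or is longer than $\epsilon N$, is cut
into runs of consecutive points, with each mark at the start of a run. The
other cycles are grouped into unions. If $x_1$ and $x_2$ lie in different
cells, then those two cells determine $g$. In the first scheme they lie in the
same cell with probability at most $2\epsilon$.

By Corollary \ref{cells} and (H4), the joint laws of $\tau$, $x_3,\cdots,x_r$
and the two cells in the two schemes are within $o(1)$ in total variation.
Since $\epsilon$ is arbitrary, the same is true of the laws of $(\tau,g)$.

The second scheme is invariant under switching at $x_1$, which replaces $g$
by $g\circ(1\ 2)$. If $x_1$ is simple and so is $x_2$, the switch neither
creates nor destroys a cycle of length at most $L$. So for any event $H$
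determined by the numbers of such cycles, and any $\gamma\in S_r$, the first
scheme satisfies
\[ \Pr(H,\ g=\gamma)=\Pr(H,\ g=\gamma\circ(1\ 2))+o(1). \]
The marks in the first scheme are exchangeable, so the same holds for every
transposition. Hence $\Pr(H,\ g=\gamma)=\Pr(H)/r!+o(1)$. Kingman's
correspondence completes the proof. $\Box$

\section{Shuffles with cuts} \label{cuts}

This section deduces Theorem \ref{main} from Theorem \ref{general}.

Condition on the cuts. Let $X$ consist of $t$ {\it layers}, each a copy of the
circle of positions mod $n$, so that $N=tn=n^{1+o(1)}$. Let $\tau$ send
position $p$ in layer $i$ to position $s_{w^i}(p)+c_i$ in layer $i+1$ mod $t$.
Here $w^i$ are the words of the shuffles in reverse order, and the $c_i$ undo
the cuts. On one layer, $\tau^t$ is conjugate to the inverse of the
permutation in Theorem \ref{main}. So the cycle lengths of $\tau$ are
$tL_1,tL_2,\cdots$. Distances are measured around the circle within a layer.
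The gap between positions $n$ and $1$ is called the {\it seam}. Put
\[ \ell=\lceil(\log n)^8\rceil,\qquad R=\lceil(\log n)^{1/3}\rceil. \]

We begin by finding the blocks for a Markov shuffle. For small $\epsilon>0$
one can write $Q(b,b')=\epsilon\nu_{b'}+(1-\epsilon)Q_1(b,b')$, where $Q_1$ is
a positive stochastic matrix preserving $\nu$. So a word can be generated by
declaring position $1$, and each other position independently with
probability $\epsilon$, to be a {\it restart}. At a restart the letter is
drawn from $\nu$, and elsewhere it is drawn using $Q_1$. The restarts divide
the positions into {\it clusters} carrying independent words.

Begin a block at position $1$, and at the first restart after each multiple of
$\ell$ not exceeding $n-\ell$. Let $\Env$ record the restarts and the letter
counts of each block, in all layers. Given $\Env$, the words on different
blocks are independent. Let $S$ sort each block by letter, keeping equal
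letters in order. Then $\tau=\pi S$, where $\pi$ is determined by $\Env$. Let
the involution exchange $2i-1$ and $2i$ whenever they share a block.

Call a position $p$ {\it rich} for a word if every $R$ consecutive positions
of the word within distance $\ell^2$ of $p$ contain all $k$ letters.

\begin{lemma} \label{env} With probability tending to one, the blocks have
between $\ell/2$ and $3\ell$ points, and the conditional law given $\Env$ has
the following properties in every layer.
\begin{enumerate}
\item[(E1)] $\Pr(w_p=b)=\nu_b(1+O(\log^{-2}n))$ for all $p,b$.
\item[(E2)] Changing $h$ letters of a block without changing its counts alters
the probability of the word by a factor of at most $C^h$.
\item[(E3)] The expected fraction of positions which are not rich is at most
$e^{-cR}$. The expected fraction of $i$ with $w_{2i-1}\neq w_{2i}$ is at
least $c$.
\end{enumerate} \end{lemma}

\begin{proof} With probability tending to one, all clusters have length at
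most $C\log n$ and each block contains at least $c\ell$ one-point clusters.
Condition on such restarts. Then $w_p$ has law $\nu$, and (E2) is clear since
all transition probabilities are bounded below.

Let $y$ be the word on the cluster of $p$. The letter counts of the other
one-point clusters in the block form an independent multinomial vector. This
vector is within $\sqrt\ell\log n$ of its mean, except with probability
$e^{-c\log^2n}$. In twice that range, shifting its value by $O(\log n)$
changes its probability by a factor $1+O(\log^2n/\sqrt\ell)$. Therefore the
counts $v$ of the block satisfy
\[ \Pr(v\mid y)=(1+O(\log^{-2}n))\Pr(v)+O(e^{-c\log^2n}). \]
There are at most $(3\ell+1)^k$ values of $v$. So with probability tending to
one, the realized value has $\Pr(v)\geq n^{-2}$ in every block. Bayes' rule
gives (E1).

Without conditioning, the two fractions in (E3) have means at most $e^{-cR}$
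and at least $c$. Their variances are $O(\ell^2/n)$, because correlations in
the word decay exponentially. The conditional expectations have no larger
variance. Chebyshev's inequality and a union bound over layers give (E3).
\end{proof}

For the Thorp shuffle take the blocks to be the pairs $\{2i-1,2i\}$, with
$\Env$ trivial and $\nu=(\frac12,\frac12)$. Then (E1) holds exactly.

From now on fix an $\Env$ with these properties. Hypothesis (H4) holds. Indeed,
for a Markov shuffle, exchanging two different adjacent letters in a block is
a switch, so (E2) and (E3) apply. For the Thorp shuffle $\rho=1$.

Choose $\theta<1$ larger than every $\nu_b$. An {\it image} of $p$ under the
letter $b$ is a value of $\tau p$ for some word which is compatible with
$\Env$ and has $w_p=b$. By (E1) each block has letter frequencies
$\nu_b(1+o(1))$. So $d$ consecutive positions always contain between
$cd-C\ell$ and $\theta d+C\ell$ copies of each letter. The formula for $s_w$
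now gives three facts.
\begin{enumerate}
\item[(G1)] The images under one letter of an arc of length $d$ which avoids
the seam lie in an arc of length $\theta d+C\ell$. The same holds for an arc
crossing the seam, if the letter $b$ is used before the seam and $b+1$ mod $k$
after it.
\item[(G2)] The points having an image in a given arc of length $d$ lie in an
arc of length $C(d+\ell)$.
\item[(G3)] If two points are within $3\ell$ and are not separated by the
seam, their images under different letters are at distance at least $cn$.
\end{enumerate}
Let $m=O(\log n)$ be the least integer with $\theta^mn\leq1$. Let
$m_0=\lfloor c_0\log n\rfloor$, with $c_0>0$ so small that $m_0+1$
applications of (G2) turn an arc of length $3\ell$ into one of length at most
$n^{1/5}$.

\begin{lemma} \label{returns}
\begin{enumerate}
\item For $j\geq1$ and $\Delta\geq\ell$, the chance that $X_j$ is in the layer
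of $X_0$ and within distance $\Delta$ of it is $O(m\Delta/n)$. In particular
(H2) holds.
\item For $j\geq m_0$, every point $x$ and every block $B$, one has
$P^j(x,B)\leq\theta^{m_0}$.
\end{enumerate} \end{lemma}

\begin{proof} Fix a starting layer and $m$ letters. Consider all paths which
use these letters and may also jump a distance at most $\Delta$ after each
step. Their endpoints lie in a set of size $O(m\Delta)$. To see this, cover the
possible positions by disjoint arcs, merging any which overlap. At each step
the seam splits at most one arc, so there are never more than $m+1$ of them.
By (G1) their total length $\Lambda$ is replaced by at most
$\theta\Lambda+Cm\Delta$.

If $j\geq m$ and $X_j$ is within $\Delta$ of $X_0$, then $X_0$ lies in the set
attached to the last $m$ letters. If $j<m$, the same is true after repeating
the $j$ letters periodically into the past. By (E1), given $X_0$, the last
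$\min(j,m)$ letters take any given values with at most twice their
probability under independent sampling from $\nu$. Since $X_0$ is uniform, the
first assertion follows.

To be in $B$ at time $j$, the chain must by (G2) be in a prescribed arc of
length at most $n^{1/5}$ at each of the last $m_0$ times. By (G3), at most one
letter leads from a given point into such an arc. This proves the second
assertion. \end{proof}

\begin{lemma} \label{mix} Hypothesis (H1) holds for some $T=n^{o(1)}$ with
$T\geq\ell^2$. \end{lemma}

\begin{proof} It is enough to find $T_0=n^{o(1)}$ such that, for $j\geq T_0$,
one has $P^j(x,y)=(1+o(1))/n$ for all $y$ in the appropriate layer. One then
takes $T$ to be a multiple of $t$ exceeding $T_0$ and $\ell^2$.

For the Thorp shuffle, a step of the transposed chain doubles the position,
adds a constant, and adds a fair bit, all mod $n$. After $j$ steps its law is
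that of a uniform element of $2^j$ consecutive integers, reduced mod $n$. So
$T_0=\lceil2\log_2n\rceil$ works.

For a Markov shuffle we will find $j_0=O(\log n)$ and $\alpha=n^{-o(1)}$ such
that for every $x$,
\begin{equation} \label{minor} P^{j_0}(x,\cdot)\geq\alpha\lambda_x,
\end{equation}
where $\lambda_x$ has mass at least $3/4$ and is dominated by the uniform law
on the appropriate layer. Two such measures overlap by at least $1/2$. So
chains started in the same layer can be coupled in $j_0$ steps with probability
$\alpha/2$, and $T_0=j_0\lceil\alpha^{-1}\log^2n\rceil$ works.

Let a {\it leader} $Y$ start uniformly in the layer of $x$ and move according
to $P$, drawing a new word $w$ at each step. It is uniform in its layer at all
times. A {\it follower} $Z$ starts at $x$. At step $j$ we specify a good event
$G_j$, a move of $Z$, and a number $\alpha_j$ determined by the past, such that
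\[ \alpha_j\Pr(G_j,\ Z_{j+1}=z\mid\mbox{past})\leq P(Z_j,z). \]
By induction, $\E[\prod_j\alpha_j1_{G_j};\ Z_{j_0}=z]\leq P^{j_0}(x,z)$. We
arrange that with probability at least $3/4$, all good events occur,
$\prod\alpha_j\geq\alpha$, and $Z_{j_0}=Y_{j_0}$. Taking $\lambda_x$ to be the
law of $Y_{j_0}$ restricted to this event gives (\ref{minor}). There are three
stages.

The first stage lasts $m$ steps, and its good events are trivial. The follower
takes the letter which (G1) pairs with the leader's letter, using the shorter
arc between them. It moves according to its conditional law given that letter.
After $j$ steps the distance is at most $\theta^jn+C\ell$. By (E1) we may take
$\alpha_j=1-C\log^{-2}n$ if the arc avoids the seam, and $\alpha_j=c$ otherwise.
As the leader is uniform, the expected number of steps of the second kind is
$O(1)$. So with probability $0.9$ the product of these $\alpha_j$ is at least
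$c$.

The second stage lasts $\lceil2R\log\ell\rceil$ steps. The good event is that
the leader is rich for $w$ and is further than $\ell^2$ from the seam. Let $b$
be its letter. There is then a $b$ in the follower's block within distance $R$
of the follower. Form $w'$ by exchanging a nearest such $b$ with the letter at
the follower, and move the follower using $w'$. The map $w\mapsto w'$ is at most
$(2R+1)$-to-one, so by (E2) we may take $\alpha_j=c/R$. By richness, a distance
$d$ becomes at most $d-\lfloor d/R\rfloor+1\leq(1-1/R)d+2$. At the end of this
stage the distance is at most $3R$.

The last stage is one step. The good event is that the leader is rich and is
further than $10R^2$ from the ends of its block. The $4R^2$ positions on each
side of the leader then contain at least $4R$ letters other than its letter
$b$. Transfer the required number of these from one side to the other, so that
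the leader's copy of $b$ slides to the follower's position and keeps its rank
among the $b$'s. Using the new word, the follower lands on the leader. By (E2)
we may take $\alpha_j=e^{-CR^2}$.

By (E3) and the uniformity of the leader, all good events occur with
probability $1-o(1)$. The product of the $\alpha_j$ from the last two stages is
at least $\exp(-C(\log n)^{2/3})$. This proves (\ref{minor}). \end{proof}

\begin{lemma} \label{separate} Hypothesis (H3) holds. \end{lemma}

\begin{proof} Fix $d$ with $0<|d|\leq3\ell$. Let $x$ be uniform and let $y=x+d$
in the same layer. It suffices to show that $x,y$ form an entangled pair with
probability at most $N^{-c}$.

Call a point {\it tame} if its trail never comes within $\ell^2$ of an earlier
position up to time $2L$, and never comes within $n^{1/4}$ of an earlier position
up to time $2T$. By Lemmas \ref{expose} and \ref{returns}, both $x$ and $y$ are
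tame except with probability $N^{-0.09}$. The trail of $x$ also stays further
than $3\ell$ from the seam for $\ell^2$ steps, except with probability
$O(\ell^3/n)$.

Expose the two trails in step, stopping if one of these conditions fails. While
they take equal letters their distance does not increase, so by tameness their
current blocks are unexposed. They then take different letters with conditional
probability at least $c/\ell$. For points in different blocks this follows from
(E1). For points in the same block of a Markov shuffle, exchange one of the two
equal letters with a different letter of the block and use (E2). For the Thorp
shuffle the letters in a block always differ. So, except with probability
$e^{-c\ell}$, there is a first time $h\leq\ell^2$ at which the letters differ.

Now follow the trails of $Y_0=\tau^{h+1}x$ and $Z_0=\tau^{h+1}y$ for $L$ steps
each. By Lemma \ref{expose} they agree with two independent chains $Y_i,Z_j$
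until some block is entered a second time. Every block exposed up to time $h$
lies within $6\ell$ of earlier positions of both trails. So by tameness, the
first repetition can only be a meeting of some $Y_i$ and $Z_j$ in one block.

By (\ref{upper}) and Lemma \ref{returns}, independent chains have such a meeting
with $\max(i,j)\geq m_0$ with probability at most
\[ (L+1)^2\cdot3\ell\cdot2T/N+T^2\theta^{m_0}\leq N^{-c}. \]
Suppose instead that $i\leq j<m_0$; the case $j\leq i$ is symmetric. If $i=j$,
then $i$ applications of (G2) put $Y_0$ and $Z_0$ within $n^{1/5}$, contradicting
(G3). If $i<j$, then $i+1$ applications put $\tau^{h+j-i}y$ within $n^{1/5}$ of
$\tau^hx$. It is then within $n^{1/4}$ of $\tau^hy$, contradicting tameness.

Thus, except with probability $N^{-c}$, the trails share blocks only at times at
most $h\leq T$. \end{proof}

\noindent{\sc Proof of Theorem \ref{main}:} We have verified (H1)--(H4) for every
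sequence of cuts and every sequence of $\Env$ as in Lemma \ref{env}. Also
$tn^{2/5}\leq L$ for large $n$. Apply Theorem \ref{general} and average over
$\Env$ and the cuts. $\Box$

\section{Short cycles} \label{short}

This section proves Theorem \ref{small}. The idea, as in \cite{La}, is that short
cycles lie near the periodic orbits of an expanding map.

Write the shift which undoes the cut as $\lfloor\gamma n\rfloor$, with $\gamma$
uniform on $[0,1)$, and put $\tau=s_w+\lfloor\gamma n\rfloor$. Let
$f(y)=k(y-\gamma)$ mod $1$. By dominated convergence we may fix $\gamma$ outside
the countable set for which $0$ is a periodic point of $f$. The map $f^j$ has
$k^j-1$ fixed points. So $f$ has $\frac1j\sum_{d|j}\mu(d)(k^{j/d}-1)$ orbits of
exact period $j$.

Standard large deviation bounds for Markov chains show that the following hold
with probability tending to one, and we assume them. In every interval of
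positions, each letter count is within $n^{0.6}$ of its mean. For each fixed
$m\geq0$ and each letter $b$, in every interval of length at least $n^{0.01}$, the
fraction of positions which begin $m+1$ consecutive $b$'s is $a^m/k+o(1)$.

It follows that $\tau^{-1}(p)/n$ is within $O(n^{-0.4})$ of $f(p/n)$. So a cycle of
bounded length lies within $O(n^{0.6})$ of $n$ times a periodic orbit
$y_1,\cdots,y_j$. Index the orbit cyclically so that $f(y_{i+1})=y_i$. There are
unique letters $b_i$ with $y_{i+1}=\gamma+(b_i-1+y_i)/k$ mod $1$, and the cycle must
use the letter $b_i$ near $ny_i$. Since $\tau$ is increasing on those positions, the
return map is increasing, and the cycle has length exactly $j$.

Let $I_i$ be the set of positions within $n^{0.7}$ of $ny_i$. Let $n_i(p)$ count the
$b_i$'s in $I_i$ up to and including $p$. If $p\in I_i$ and $w_p=b_i$, then
$\tau p=h_i+n_i(p)$ for an {\it offset} $h_i$ which does not depend on $p$. So the
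number $G$ of cycles near this orbit is the number of solutions in $\prod I_i$ of
\begin{equation} \label{system} w_{p_i}=b_i,\qquad p_{i+1}=h_i+n_i(p_i)\qquad
(i\ \mbox{mod}\ j). \end{equation}

\begin{lemma} \label{run} For any offsets within $n^{0.6}$ of the true ones,
$(G-m)_+$ is the number of solutions of (\ref{system}) in which each $p_i$ begins
$m+1$ consecutive $b_i$'s. \end{lemma}

\begin{proof} All solutions lie within $O(n^{0.6})$ of the centers of the $I_i$. If
$(p_i)$ and $(q_i)$ are solutions with $q_1>p_1$, then
$0<q_{i+1}-p_{i+1}\leq q_i-p_i$ for each $i$. Going around the orbit forces
equality. So all letters from $p_i$ to $q_i$ equal $b_i$. Conversely, if each $p_i$
is followed by $b_i$, then $(p_i+1)$ is a solution. The solutions therefore form one
run of consecutive tuples. \end{proof}

\begin{lemma} \label{smooth} Fix finitely many orbits, and let
$H=\lfloor n^{0.1}\rfloor$. Add to all their offsets independent uniform elements of
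$\{1,\cdots,H\}$. This changes the joint law of the offsets and the words on the
intervals $I_i$ by $o(1)$ in total variation. \end{lemma}

\begin{proof} Use the restarts of Section \ref{cuts}. For each $i$, consider the
one-point clusters in the two intervals of length $\lfloor n^{0.9}\rfloor$ which flank
$I_i$. Condition on the restarts, on the total letter counts of these clusters for
each $i$, and on all other letters. Then $h_i$ is a constant plus the number of $b_i$'s
among these clusters on the left of $I_i$. These numbers are independent and
hypergeometric, and with probability tending to one their variances are at least
$cn^{0.9}$. Such a law is unimodal with largest atom $O(n^{-0.45})$. So a shift by at
most $H$ changes it by $o(1)$. \end{proof}

\noindent{\sc Proof of Theorem \ref{small}:} By Lemma \ref{smooth} we may perturb the
offsets. Given $w$, the counts $G$ for different orbits are then independent, and it
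remains to find their conditional laws. By Lemma \ref{run}, $\E[(G-m)_+\mid w]$ is
$H^{-j}$ times the number of tuples $(p_i)$ such that each $p_i$ begins $m+1$
consecutive $b_i$'s and
\[ 1\leq p_{i+1}-h_i-n_i(p_i)\leq H\qquad(i\ \mbox{mod}\ j). \]

The map $p\mapsto h_i+n_i(p)$ is monotone and sends $I_i$ into $I_{i+1}$. So these maps
have a periodic tuple $(p_i^*)$. On scales of at least $n^{0.01}$, each $n_i$ has slope
$1/k+o(1)$. Hence every tuple satisfying the inequalities has $x_i=p_i-p_i^*=O(H)$. Up to
errors $o(H)$, the inequalities read $0\leq x_{i+1}-x_i/k\leq H$. They describe a
parallelepiped of volume $H^j/(1-k^{-j})$. Tiling it by cubes of side about $n^{0.01}$
shows that the tuples with the required letters have density $(a^m/k)^j+o(1)$ in it.
Therefore
\[ \E[(G-m)_+\mid w]\ \rightarrow\ \frac{a^{jm}}{k^j-1}. \]
Subtracting the values at $m-1$ and $m$ gives the stated formula for $\Pr(G_j\geq m)$.
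Summing over the orbits of period $j$ completes the proof. $\Box$

\vspace{2 ex}

We end with a problem. Theorems \ref{main} and \ref{small} suggest that for a symmetric
Markov shuffle followed by a random cut, the whole cycle type is close in total variation
to the variables of Theorem \ref{small}, conditioned so that the lengths sum to $n$. For
$a=1/k$ this holds exactly, by \cite{F}. Proving it for other $a$ would require sharp
estimates for the chance that a trail closes at a prescribed time.

\begin{thebibliography}{DMZZ}

\bibitem[ACH]{ACH} Arratia, R., Canfield, E.R., and Hales, A.W., Random feedback shift
registers and the limit distribution for largest cycle lengths, {\it Combin. Probab.
Comput.} {\bf 32} (2023).

\bibitem[BD]{BD} Bayer, D. and Diaconis, P., Trailing the dovetail shuffle to its lair,
{\it Ann. Appl. Probab.} {\bf 2} (1992), 294--313.

\bibitem[D]{D} Diaconis, P., Mathematical developments from the analysis of riffle
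shuffling, in {\it Groups, Combinatorics and Geometry (Durham, 2001)}, World Scientific,
2003.

\bibitem[DMZZ]{DMZZ} Diaconis, P., Mayer-Wolf, E., Zeitouni, O., and Zerner, M., The
Poisson-Dirichlet law is the unique invariant distribution for uniform split-merge
transformations, {\it Ann. Probab.} {\bf 32} (2004), 915--938.

\bibitem[DMP]{DMP} Diaconis, P., McGrath, M., and Pitman, J., Riffle shuffles, cycles, and
descents, {\it Combinatorica} {\bf 15} (1995), 11--29.

\bibitem[F]{F} Fulman, J., Affine shuffles, shuffles with cuts, the Whitehouse module, and
patience sorting, arXiv preprint (1999); {\it J. Algebra} {\bf 231} (2000). Numbering refers
to the preprint.

\bibitem[GR]{GR} Gessel, I. and Reutenauer, C., Counting permutations with given cycle
structure and descent set, {\it J. Combin. Theory Ser. A} {\bf 64} (1993), 189--215.

\bibitem[JM]{JM} Jonasson, J. and Morris, B., Rapid mixing of dealer shuffles and clumpy
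shuffles, {\it Electron. Commun. Probab.} {\bf 20} (2015).

\bibitem[K]{K} Kingman, J.F.C., The representation of partition structures, {\it J. London
Math. Soc.} {\bf 18} (1978), 374--380.

\bibitem[La]{La} Lalley, S., Cycle structure of riffle shuffles, {\it Ann. Probab.} {\bf 24}
(1996), 49--73.

\bibitem[O]{O} OpenAI, Optimal-order mixing of the Thorp shuffle, preprint (2026).

\bibitem[P]{P} Pitman, J., {\it Combinatorial Stochastic Processes}, Lecture Notes in Math.
1875, Springer, 2006.

\bibitem[S]{S} Schramm, O., Compositions of random transpositions, {\it Israel J. Math.}
{\bf 147} (2005), 221--243.

\bibitem[SSW]{SSW} Sellke, M., Shi, J., and Wang, J., Universality of cutoff for riffle
shuffling, arXiv:2510.22783.

\bibitem[SL]{SL} Shepp, L.A. and Lloyd, S.P., Ordered cycle lengths in a random permutation,
{\it Trans. Amer. Math. Soc.} {\bf 121} (1966), 340--357.

\bibitem[T]{T} Thorp, E., Nonrandom shuffling with applications to the game of Faro, {\it J.
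Amer. Statist. Assoc.} {\bf 68} (1973), 842--847.

\end{thebibliography}

\end{document}
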